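\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bn}{\overline{\nabla}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A short proof of the thin-film limit for N\'eel walls]
{A short proof of the thin-film limit for N\'eel walls in the
Landau-Lifshitz-Gilbert equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\^ote, Ignat and Miot showed that, in a thin-film regime where N\'eel walls
can form and vortices cannot, solutions of the Landau-Lifshitz-Gilbert equation
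converge to stationary, divergence-free fields of unit length. We give a short
self-contained proof of this theorem, and of their theorems on compactness and
on the optimality of the straight wall. We first remove the zeros of the
in-plane magnetization by one convolution at a well-chosen scale. We then
derive both static theorems from a single inequality for the stream function of
the weak limit. The dynamical theorem finally follows from compactness at the
initial time.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper gives a simpler proof of the main result of C\^ote, Ignat and Miot
\cite{CIM}: at the energy level of N\'eel walls, the Landau-Lifshitz-Gilbert
flow has a stationary thin-film limit (Theorem~\ref{thm:dyn} below). We also
reprove their two static theorems. No result from the micromagnetic or
Ginzburg-Landau literature is assumed. The outside tools are basic Fourier
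analysis and measure theory, compactness in $BV$, and the theorems of Jordan and
Poincar\'e-Bendixson.

\subsection{The thin-film model}
Let $\Tt=\R/\mathbb Z$, $\Omega=\R\times\Tt$ and $\omega=(-1,1)\times\Tt$. Fix
$a\in[0,1)$. A \emph{magnetization} is a map
$m=(m',m_3)\in H^1_\loc(\Omega,\Ss^2)$ such that
\begin{equation}\label{bc}
m=m_{\pm\infty}:=\big(a,\pm\sqrt{1-a^2},0\big)\qquad\text{for }\pm x_1\ge1.
\end{equation}
A map in $H^1(\omega,\Ss^2)$ with traces $m_{\pm\infty}$ is identified with its
extension by \eqref{bc}. We write $x^\perp=(-x_2,x_1)$, denote the vertical
variable by $z$, and set $\bn=(\nabla,\partial_z)$.

Two energies appear in \cite{CIM}, and we treat them together. Let $D=\Omega$ or
$D=\omega$. Let $|\nabla|=(-\Delta)^{1/2}$ on $D$, with Dirichlet conditions if
$D=\omega$. The stray field is
\[
h(m')=\bn U,\qquad
U(\cdot,z)=-\tfrac12|\nabla|^{-1}e^{-|z||\nabla|}\,\nabla\cdot m'.
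\]
The Fourier transform, or the expansion in Dirichlet eigenfunctions, shows that
$\|h(m')\|_{L^2(D\times\R)}^2
=\frac12\||\nabla|^{-1/2}\nabla\cdot m'\|^2_{L^2(D)}$ and that
\begin{equation}\label{maxwell}
\int_{D\times\R}h(m')\cdot\bn\phi\,dxdz=-\int_D\phi(x,0)\,\nabla\cdot m'\,dx
\end{equation}
for every Lipschitz function $\phi$ with compact support in $D\times\R$. For
small $\delta>0$ and $\eps=\eps(\delta)>0$, set
\[
E^D_\delta(m)=\int_D\Big(|\nabla m|^2+\frac{m_3^2}{\eps^2}\Big)dx
+\frac1\delta\int_{D\times\R}|h(m')|^2\,dxdz .
\]
In the notation of \cite{CIM}, $E_\delta^\Omega=E_\delta$ and
$E^\omega_\delta=\tilde E_\delta$.

\medskip
\noindent{\bf Regime.}
A N\'eel wall has energy of order $\kappa$, defined below, and a vortex has
energy of order $|\log\eps|$. We assume throughout that $\eps\to0$ and
\begin{equation}\label{regime}
\kappa:=\frac1{\delta|\log\delta|}=o(|\log\eps|)\qquad\text{as }\delta\to0.
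\end{equation}
In particular, $\eps^{1/4}\le\delta$ for small $\delta$. The relevant energy
bound is
\begin{equation}\label{bound}
\limsup_{\delta\to0}\ \delta|\log\delta|\,E^D_\delta(m_\delta)<\infty.
\end{equation}

\medskip
\noindent{\bf Compactness.}
The main difficulty is to keep the constraint $|m|=1$ in the limit.

\begin{thm}\label{thm:comp}
Let $D\in\{\Omega,\omega\}$, and let the magnetizations $m_\delta$ satisfy
\eqref{bound} in the regime \eqref{regime}. Then every sequence $\delta\to0$ has
a subsequence along which $m_\delta$ converges in $L^2_\loc(\Omega)$. The limit
$m$ satisfies \eqref{bc} and
\begin{equation}\label{limit}
|m'|=1,\qquad m_3=0,\qquad \nabla\cdot m'=0\ \text{ in }\mathcal D'(D).
\end{equation}
\end{thm}

This is \cite[Theorem 1]{CIM}, together with the variant on $\omega$ that is
needed for the dynamics. The proof in \cite{CIM} has two parts. First,
following \cite{IO2}, $m_\delta$ is approximated by an $\Ss^1$-valued map. This
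requires a grid, a Ginzburg-Landau minimization in each cell, and a uniform
estimate for the minimizers, obtained from Pohozaev identities and boundary
regularity. Ignat, Kurzke and Lamy \cite{IKL} later sharpened that estimate
within the same scheme. Second, the compactness theorem of Ignat and Otto
\cite{IO1} for $\Ss^1$-valued maps is invoked.

We replace the first part by Lemma~\ref{lem:moll}: at a suitable scale, the
convolution of $m'_\delta$ has modulus uniformly close to $1$. We never project
onto $\Ss^1$. Since convolution commutes with the divergence, no energy has to
be estimated for the approximating map. Convolution of sphere-valued maps is
classical \cite{SU}, and averaging over its scale is in the spirit of Bourgain,
Brezis and Mironescu \cite{BBM}.

The second part is proved here directly, and its strategy is borrowed. Following
an orbit of the rotated magnetization, and combining it with an interpolation
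inequality that fails by a logarithm, is due to DeSimone, Kn\"upfer and Otto
\cite{DKO}. Ignat and Otto \cite{IO1} localized this method to obtain
compactness and rigidity. Lemma~\ref{lem:int} is a version of their inequality,
with a short proof that gives the localization and the sharp constant at once.
We condense the method into one estimate for the stream function of the weak
limit (Proposition~\ref{pro:key}), which also yields the next theorem.

\medskip
\noindent{\bf Optimality of the straight wall.}
For $D=\Omega$, define the rescaled energy measure on $\Omega\times\R$ by
\[
\mu_\delta=\frac2\pi\delta|\log\delta|
\Big(|\nabla m_\delta|^2+\frac{m_{3,\delta}^2}{\eps^2}\Big)
\Hh^2\llcorner(\Omega\times\{0\})
+\frac2\pi|\log\delta|\,|h(m_\delta')|^2\,dxdz .
\]

\begin{thm}\label{thm:opt}
In the regime \eqref{regime}, let the magnetizations $m_\delta$ satisfy
\begin{equation}\label{sharp}
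\limsup_{\delta\to0}\ \delta|\log\delta|\,E^\Omega_\delta(m_\delta)
\le\frac\pi2(1-a)^2.
\end{equation}
Then, along a subsequence and for some $x_1^*\in[-1,1]$, $m_\delta$ converges in
$L^2_\loc(\Omega)$ to the wall $m^*$ that equals $m_{\pm\infty}$ for
$\pm(x_1-x_1^*)>0$, and
\[
\mu_\delta\rightharpoonup(1-a)^2\,
\Hh^1\llcorner\big(\{x_1^*\}\times\Tt\times\{0\}\big)
\qquad\text{weakly$^*$ in }\mathcal M(\Omega\times\R).
\]
\end{thm}

This is \cite[Theorem 2]{CIM}, where it is deduced from the $\Ss^1$-valued case
in \cite{IO1}.

\subsection{Dynamics}
Now let $D=\omega$. The Landau-Lifshitz-Gilbert equation with a spin current
$v:[0,\infty)\times\omega\to\R^2$ is
\begin{equation}\label{LLG}\tag{LLG}
\partial_tm+\alpha\,m\times\partial_tm+\beta\,m\times\nabla E^\omega_\delta(m)
+(v\cdot\nabla)m=m\times(v\cdot\nabla)m,
\end{equation}
where
\[
\nabla E_\delta^\omega(m)=-2\Delta m
+\Big(\frac1\delta\mathcal Pm',\frac{2m_3}{\eps^2}\Big),
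\qquad \mathcal Pm'=-\nabla|\nabla|^{-1}\nabla\cdot m'.
\]
A \emph{global weak solution} is a map
$m\in L^\infty_\loc([0,\infty),H^1(\omega,\Ss^2))$ with
$\partial_tm\in L^2_\loc([0,\infty),L^2(\omega))$ that solves \eqref{LLG} in
distributions. Here $m\times\Delta m$ means
$\sum_j\partial_j(m\times\partial_jm)$. We consider solutions that have initial
value $m^0$, keep its boundary values, and satisfy for all $t\ge0$
\begin{equation}\label{energy}
E^\omega_\delta(m(t))+\frac\alpha{2\beta}\int_0^t\|\partial_tm\|_{L^2}^2\,ds
\le E_\delta^\omega(m^0)
\exp\Big(\frac4{\alpha\beta}\int_0^t\|v\|^2_{L^\infty}ds\Big).
\end{equation}

\medskip
\noindent{\bf Regime.} The assumptions are those of \cite{CIM}:
\begin{enumerate}
\item[(A1)] the initial data $m^0_\delta$ are magnetizations satisfying
\eqref{bound} with $D=\omega$;
\item[(A2)] \eqref{regime} holds, $\alpha=\nu\eps$ with $\nu>0$ fixed, and
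$\beta=\lambda\eps$ with $0<\lambda=o(\sqrt{\delta|\log\delta|})$;
\item[(A3)] $\|v_\delta\|^2_{L^\infty([0,\infty)\times\omega)}\le\alpha\beta$.
\end{enumerate}

\begin{thm}\label{thm:dyn}
Assume (A1)--(A3), and let $m_\delta$ be any global weak solutions as above with
initial data $m_\delta^0$. Then there are a sequence $\delta_n\to0$ and a
time-independent map $m\in L^2(\omega,\Ss^2)$, satisfying \eqref{limit} with
$D=\omega$, such that
\[
\sup_{0\le t\le T}\|m_{\delta_n}(t)-m\|_{L^2(\omega)}\to0
\qquad\text{for every }T>0.
\]
This holds for every sequence along which $m_\delta^0$ converges in
$L^2(\omega)$, and $m$ is the limit of these initial data.
\end{thm}

This contains \cite[Theorem 4 and Corollary 2]{CIM}, and the convergence is in
addition locally uniform in time. We keep the bound on $\partial_tm_\delta$ from
\cite[Proposition 1]{CIM} and recall its proof. The Aubin-Lions lemma and
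compactness at positive times are not needed.

\begin{rem}
Solutions satisfying \eqref{energy} are constructed in \cite[Theorem 3]{CIM}.
Theorem~\ref{thm:dyn} does not depend on that construction, and we do not
revisit it. We also neither use nor claim the variant of Theorem~\ref{thm:opt}
on $\omega$ mentioned in \cite[Remark 1]{CIM}.
\end{rem}

Theorems~\ref{thm:comp}, \ref{thm:opt} and \ref{thm:dyn} are proved in
Sections~\ref{s:comp}, \ref{s:opt} and \ref{s:dyn}, respectively.
Section~\ref{s:dyn} is independent of Section~\ref{s:opt}. Constants $C$ never
depend on $\delta$, which is always taken small. Subsequences are not
relabelled.

\section{Mollification and compactness}\label{s:comp}

In this section $m_\delta$ satisfies \eqref{bound} along a sequence
$\delta\to0$. Fix a radial function $\rho\in C_c^\infty(B(0,1))$ with $\rho\ge0$
and $\int\rho=1$, and set $\rho_r=r^{-2}\rho(\cdot/r)$. Convolutions and $L^p$
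norms in $x$ are taken on $\Omega$. We first remove the zeros of $m_\delta'$.

\begin{lem}\label{lem:moll}
There is $r_\delta\le\delta$ such that $u_\delta:=\rho_{r_\delta}*m_\delta'$
satisfies
\[
1-C\Big(\frac\kappa{|\log\eps|}\Big)^{1/4}\le|u_\delta|\le1
\quad\text{in }\Omega,\qquad \|u_\delta-m_\delta'\|_{L^2}\to0.
\]
\end{lem}

\begin{proof}
We drop the index $\delta$. Since $\rho$ is even,
$\hat\rho(\xi)=\int e^{-i\xi\cdot x}\rho\,dx$ satisfies
$|1-\hat\rho(\xi)|\le C\min(|\xi|^2,1)$. Hence
$\int_0^\infty|1-\hat\rho(r\xi)|^2r^{-3}dr\le C|\xi|^2$. Both $m'-\rho_r*m'$ and
$\nabla m'$ belong to $L^2(\Omega)$, and Plancherel's theorem gives
\[
\int_0^\infty\frac{\|m'-\rho_r*m'\|_{L^2}^2}{r^2}\,\frac{dr}r
\le C\|\nabla m'\|_{L^2}^2\le C\kappa .
\]
The interval $(\eps^{1/2},\eps^{1/4})$ has measure $\frac14|\log\eps|$ for
$dr/r$. It therefore contains some $r$ for which $u=\rho_r*m'$ satisfies
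\[
\|m'-u\|_{L^2}^2+\|m_3\|_{L^2}^2\le Cr^2\frac\kappa{|\log\eps|}.
\]
For the second term we used $\|m_3\|^2_{L^2}\le C\eps^2\kappa\le Cr^2\eps\kappa$.

The function $w=1-|u|$ is $(C/r)$-Lipschitz, and
$0\le w\le|m-(u,0)|\le|m'-u|+|m_3|$. For any point $x$, we thus have
$w\ge w(x)/2$ on the disc of radius $rw(x)/(2C)$ about $x$. It follows that
$r^2w(x)^4\le C\|w\|_{L^2}^2\le Cr^2\kappa/|\log\eps|$.
\end{proof}

By \eqref{bound} we may pass to a subsequence such that
\begin{align*}
m_\delta&\rightharpoonup m&&\text{weakly in }L^2_\loc(\Omega),\\
\sigma_\delta:=\tfrac2\pi|\log\delta|\,|h(m_\delta')|^2dxdz
&\rightharpoonup\sigma&&\text{weakly$^*$ in }\mathcal M(D\times\R).
\end{align*}
We write $\sigma_0(K)=\sigma(K\times\{0\})$ for $K\subset D$. The limit $m$
satisfies \eqref{bc} and $|m|\le1$, and $u_\delta\rightharpoonup m'$. Since
$m_{3,\delta}$ and $h(m_\delta')$ tend to $0$ in $L^2$, we have $m_3=0$ and, by
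\eqref{maxwell}, $\nabla\cdot m'=0$ in $D$. So on the lift of $D$ to $\R^2$,
which is convex, there is a $1$-Lipschitz stream function $\psi$ with
\[
\nabla\psi=(m')^\perp.
\]
As $\psi(x_1,x_2+1)-\psi(x_1,x_2)$ is constant, $d\psi$ is well defined along
curves in $D$. It satisfies $|d\psi|\le ds$, where $s$ is arclength. We want to
show that $|\nabla\psi|=1$ almost everywhere.

The stray field enters through the following inequality.

\begin{lem}\label{lem:int}
Fix $\zeta\in C_c^\infty(D,[0,1])$ and let $K=\supp\zeta$. Let $\chi_\delta$ be
$BV$ functions on a neighbourhood of $K$ with $|\chi_\delta|\le\frac12$, and set
$\ell_\delta=\int\zeta\,|D\chi_\delta|$. Then
\[
\Big|\int\zeta\chi_\delta\,\nabla\cdot u_\delta\,dx\Big|
\le\sqrt{\sigma_0(K)\,\ell_\delta}+o(1)\big(1+\sqrt{\ell_\delta}\big).
\]
\end{lem}

\begin{proof}
We write $\chi,\ell$ for $\chi_\delta,\ell_\delta$ and let $C$ depend on
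$\zeta$. Set $\varphi=\zeta\chi$, extended by zero to $\Omega$, and
$g=\rho_\delta*\varphi$. For $y\in\R^2$, set $\tau_yf=f(\cdot+y)-f$.

\medskip
\emph{Step 1. Translations.}
We have $D\varphi=\zeta D\chi+\chi\nabla\zeta$, so
$|D\varphi|(\Omega)\le C(1+\ell)$. Integrating these two terms along segments
gives $\tau_y\varphi=A+B$, with $\|A\|_{L^1}\le\int\zeta|y\cdot D\chi|$ and
$\|B\|_{L^\infty}\le C|y|$. Moreover $\|\tau_y\varphi\|_{L^\infty}\le1$ and
$\|\tau_y\varphi\|_{L^1}\le C|y|(1+\ell)$. Multiplying by $\tau_y\varphi$ and
integrating, we get
\begin{equation}\label{transl}
\|\tau_y\varphi\|_{L^2}^2\le\int\zeta\,|y\cdot D\chi|+C|y|^2(1+\ell).
\end{equation}
In particular $\|\rho_r*\varphi-\varphi\|^2_{L^2}\le C\delta(1+\ell)$ for all
$r\le\delta$. Since $\|\nabla\cdot m'_\delta\|_{L^2}^2\le C\kappa$, this yields
\begin{equation}\label{small}
\Big|\int\varphi\,\nabla\cdot u_\delta-\int g\,\nabla\cdot m_\delta'\Big|
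=\Big|\int(\rho_{r_\delta}*\varphi-g)\,\nabla\cdot m_\delta'\Big|
\le C\sqrt{\frac{1+\ell}{|\log\delta|}}.
\end{equation}

\emph{Step 2. Harmonic extension.}
Let $G$ be the Poisson extension of $g$ to $\Omega\times\R$, that is,
$\mathcal FG(\xi,z)=e^{-|z||\xi|}\mathcal Fg(\xi)$, where $\mathcal F$ is the
Fourier transform on $\Omega$. Then $G$ is Lipschitz and $|G|\le\frac12$. Since
$\int_{\R^2}|e^{i\xi\cdot y}-1|^2|y|^{-3}dy=4\pi|\xi|$,
\[
\|\bn G\|^2_{L^2(\Omega\times\R)}=2\big\||\xi|^{1/2}\mathcal Fg\big\|_{L^2}^2
=\frac1{2\pi}\int_{\R^2}\|\tau_yg\|_{L^2}^2\,\frac{dy}{|y|^3}.
\]
For $|y|<\delta$ we use
\[
\|\tau_yg\|^2_{L^2}\le|y|^2\|\nabla g\|_{L^\infty}\|\nabla g\|_{L^1}
\le C|y|^2(1+\ell)/\delta.
\]
For $|y|>1$ we use $\|\tau_yg\|_{L^2}\le2\|\varphi\|_{L^2}\le C$. In between we
use $\|\tau_yg\|_{L^2}\le\|\tau_y\varphi\|_{L^2}$, the bound \eqref{transl}, and
the identity $\int_{\delta<|y|<1}|y\cdot e|\,|y|^{-3}dy=4|\log\delta|$ for unit
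vectors $e$. Altogether,
\[
\|\bn G\|_{L^2}^2\le\frac2\pi|\log\delta|\,\ell+C(1+\ell).
\]

\emph{Step 3. Localization.}
Fix $\vartheta\in C_c^\infty(D\times\R,[0,1])$ equal to $1$ near $K\times\{0\}$,
and let $S=\supp\vartheta$. For small $\delta$, the function $\vartheta G$
equals $g$ at $z=0$. Taking it as test function in \eqref{maxwell} gives
\begin{align*}
\Big|\int g\,\nabla\cdot m'_\delta\Big|
&\le\|h(m_\delta')\|_{L^2(S)}
\Big(\|\bn G\|_{L^2}+\tfrac12\|\bn\vartheta\|_{L^2}\Big)\\
&\le\sqrt{\sigma_\delta(S)\,\ell}+C_\vartheta\sqrt{\frac{1+\ell}{|\log\delta|}}.
\end{align*}
Now $\limsup\sigma_\delta(S)\le\sigma(S)$, and the choice of $\vartheta$ makes
$\sigma(S)$ as close to $\sigma_0(K)$ as we wish. Together with \eqref{small},
this proves the lemma.
\end{proof}

By Lemma~\ref{lem:moll}, the unit field $n_\delta=u_\delta/|u_\delta|$ is smooth
on $\Omega$. An \emph{orbit} is a solution of
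$\dot\gamma=n_\delta^\perp(\gamma)$, so it has unit speed. We use the
Poincar\'e-Bendixson theorem in the following form \cite[Chapter VII]{H}.

\smallskip
(PB) \emph{Consider a smooth vector field without zeros on an open set
$O\subset\R^2$. A compact subset of $O$ that contains a forward or backward
half-orbit contains a closed orbit. No closed orbit bounds a topological disc
contained in $O$.}
\smallskip

This applies on $\Omega$, which is diffeomorphic to a punctured plane. We say
that a piece of orbit $\gamma_\delta$ of finite length \emph{splits} an open set
$V\subset D$ if there is $\chi_\delta:V\to\{\pm\frac12\}$ with
\[
D\chi_\delta=n_\delta\,\Hh^1\llcorner\gamma_\delta\qquad\text{in }V.
\]
By the Gauss-Green formula, this holds if $\gamma_\delta$ cuts $V$ into two
components, one on each side of it. The next proposition says that $\psi$ grows
at almost unit rate along such orbits, up to an error controlled by $\sigma_0$.

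\begin{pro}\label{pro:key}
Let $\zeta\in C_c^\infty(D,[0,1])$ and $K=\supp\zeta$. Suppose that each
$\gamma_\delta$ splits a fixed open set $V\supset K$. Then
\begin{gather}
\ell:=\limsup_{\delta\to0}\int_{\gamma_\delta}\zeta\,ds
\le\sigma_0(K)+\|\nabla\zeta\|_{L^1},\label{length}\\
\limsup_{\delta\to0}\int_{\gamma_\delta}\zeta\,(ds-d\psi)
\le\sqrt{\sigma_0(K)\,\ell}.\label{key}
\end{gather}
\end{pro}

\begin{proof}
Testing $D\chi_\delta$ with $\zeta u_\delta$ and with $\zeta m'$ gives
\begin{align}
\int_{\gamma_\delta}\zeta|u_\delta|\,ds
&=-\int\zeta\chi_\delta\,\nabla\cdot u_\delta\,dx
-\int\chi_\delta\,u_\delta\cdot\nabla\zeta\,dx,\label{g1}\\
\int_{\gamma_\delta}\zeta\,d\psi
&=-\int\chi_\delta\,m'\cdot\nabla\zeta\,dx.\label{g2}
\end{align}
To justify \eqref{g2}, test first with $\zeta\,(\rho_r*m')$. The field
$\rho_r*m'$ is divergence-free near $K$, and
$(\rho_r*m')\cdot n_\delta\,ds=d(\rho_r*\psi)$ along $\gamma_\delta$. Then let
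$r\to0$, using that the $1$-Lipschitz functions $\rho_r*\psi$ converge uniformly
to $\psi$.

Set $\ell_\delta=\int_{\gamma_\delta}\zeta\,ds$. By \eqref{g1} and
Lemmas~\ref{lem:moll} and~\ref{lem:int},
\[
(1-o(1))\ell_\delta\le\sqrt{\sigma_0(K)\ell_\delta}
+\tfrac12\|\nabla\zeta\|_{L^1}+o(1)\big(1+\sqrt{\ell_\delta}\big),
\]
and \eqref{length} follows from Young's inequality.

Hence $\chi_\delta$ is bounded in $BV_\loc(\{\zeta>0\})$. Since
$|\chi_\delta|=\frac12$, and $\nabla\zeta=0$ wherever $\zeta=0$, the sequence
$\chi_\delta\nabla\zeta$ is relatively compact in $L^2$. As
$u_\delta\rightharpoonup m'$, we deduce that
$\int\chi_\delta(u_\delta-m')\cdot\nabla\zeta\to0$. Subtracting \eqref{g2} from
\eqref{g1} and using both lemmas again, we obtain \eqref{key}.
\end{proof}

\begin{cor}\label{cor:osc}
Let $0<R<\frac14$ and $\overline B(p,2R)\subset D$. Set
$e=\sigma_0(B(p,2R))$. Then, with an absolute constant $C$,
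\[
2R-\osc_{\overline B(p,R)}\psi\le\sqrt{e\,(e+CR)}.
\]
\end{cor}

\begin{proof}
We identify the disc $V=B(p,2R)$ with one of its lifts. By (PB), the orbit with
$\gamma_\delta(0)=p$ is not closed inside $\overline V$, and it leaves
$\overline V$ in both time directions. Its maximal arc in $V$ through $p$ is
therefore a simple arc joining two distinct points of $\partial V$. By Jordan's
theorem, this arc splits $V$.

Choose $\zeta\in C_c^\infty(V,[0,1])$ with $\zeta=1$ on $\overline B(p,R)$ and
$\|\nabla\zeta\|_{L^1}\le CR$. We have $ds-d\psi\ge0$ and
$\gamma_\delta([-R,R])\subset\overline B(p,R)$, so
\[
\int_{\gamma_\delta}\zeta\,(ds-d\psi)
\ge2R-\psi(\gamma_\delta(R))+\psi(\gamma_\delta(-R))
\ge2R-\osc_{\overline B(p,R)}\psi .
\]
Now apply Proposition~\ref{pro:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
For almost every $p\in D$, the function $\psi$ is differentiable at $p$
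(Rademacher) and $\sigma_0(B(p,2R))=O(R^2)$ as $R\to0$ (Lebesgue). At such a
point, Corollary~\ref{cor:osc} reads
\[
2R-2R|\nabla\psi(p)|\le o(R)+O(R^{3/2}).
\]
Thus $|m'|=|\nabla\psi|=1$ almost everywhere in $D$. Since also $|m_\delta|=1$,
the weak convergence $m_\delta\rightharpoonup m$ is strong in
$L^2_\loc(\Omega)$. The other properties of $m$ were established above.
\end{proof}

\section{Optimality of the straight wall}\label{s:opt}

We now apply Proposition~\ref{pro:key} to a closed orbit.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
We keep the notation of Section~\ref{s:comp}, with $D=\Omega$. In particular
$m_\delta\to m$ in $L^2_\loc(\Omega)$. We may assume that
$\mu_\delta\rightharpoonup\mu$. By \eqref{sharp},
\begin{equation}\label{mass}
\sigma\le\mu,\qquad\mu(\Omega\times\R)\le(1-a)^2.
\end{equation}

\emph{Step 1. A closed orbit.}
For $\pm x_1\ge1+\delta$ we have $n_\delta^\perp=(\mp\sqrt{1-a^2},a)$. So the
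annulus $[-1-\delta,1+\delta]\times\Tt$ is forward invariant. By (PB), it
contains a closed orbit $\gamma_\delta$, which bounds no disc in $\Omega$. This
simple closed curve therefore winds once around the cylinder and splits
$\Omega$. Its length $L_\delta$ and its width $w_\delta$ in the $x_1$-direction
satisfy $L_\delta\ge\sqrt{1+w_\delta^2}$. By \eqref{bc} we have
$\psi(x_1,x_2+1)-\psi(x_1,x_2)=a$, so $\int_{\gamma_\delta}d\psi=\pm a$.

Let $L=\limsup L_\delta\ge1$, and let $\zeta$ be any cutoff equal to $1$ on
$\gamma_\delta$ for all small $\delta$. Proposition~\ref{pro:key} and
\eqref{mass} show that $L<\infty$ and
\begin{equation}\label{chain}
(1-a)L\le L-a\le\sqrt{\sigma_0(\supp\zeta)\,L}\le(1-a)\sqrt L.
\end{equation}
Hence $L=1$ and $w_\delta\to0$. Start each $\gamma_\delta$ at a point where
$x_2=0$. Its second coordinate is $1$-Lipschitz and changes by $\pm1$ in time
$L_\delta\to1$. Along a subsequence, for some $x_1^*\in[-1,1]$ and a fixed sign,
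we thus have
\begin{equation}\label{curve}
\gamma_\delta(s)\to(x_1^*,\pm s)\quad\text{uniformly for }s\in[0,1].
\end{equation}
Let $\Gamma=\{x_1^*\}\times\Tt$. Every cutoff equal to $1$ near $\Gamma$ is now
allowed in \eqref{chain}, so $\sigma_0(\Gamma)\ge(1-a)^2$. By \eqref{mass},
$\sigma_0$ vanishes outside $\Gamma$.

\medskip
\emph{Step 2. Identification of the limit.}
We work in the lift $\R^2$. If $R<\frac14$ and $B(p,2R)$ misses the line
$\{x_1=x_1^*\}$, Corollary~\ref{cor:osc} gives
$\osc_{\overline B(p,R)}\psi\ge2R$. As $\psi$ is $1$-Lipschitz, its maximum and
minimum on $\overline B(p,R)$ are attained at antipodal points. So $\psi$ has
slope $1$ along some diameter of this disc.

Let $\psi_+$ be the affine function that equals $\psi$ on $\{x_1\ge1\}$. Let $b$
be the smallest number $\ge x_1^*$ such that $\psi=\psi_+$ on $\{x_1\ge b\}$, and
suppose that $b>x_1^*$. Fix $0<R<\min(\frac14,\frac13(b-x_1^*))$ and set
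$d=\frac12(1-a)R$. Take any $p$ with $b-d\le p_1\le b$, and consider the
diameter of $\overline B(p,R)$ found above.

Suppose that this diameter lies in $\{x_1\le b\}$. The distances from its
endpoints to the line $\{x_1=b\}$ then add up to at most $2d$. Since $\psi$ has
slope $a$ on that line, we get $2R\le2aR+2d<2R$, which is absurd. So the
diameter enters $\{x_1>b\}$. Both $\psi$ and $\psi_+$ are affine along it and
they agree on a subsegment, whence $\psi(p)=\psi_+(p)$. Thus $\psi=\psi_+$ on
$\{x_1\ge b-d\}$, contradicting the choice of $b$.

Therefore $b=x_1^*$. The same argument applies to the left of $x_1^*$, and so
$m=m^*$.

\medskip
\emph{Step 3. The limiting energy density.}
By Step 2, $\psi$ has slope $a$ along $\Gamma$. For any
$\zeta\in C_c^\infty(\Omega,[0,1])$, it follows from \eqref{curve} that
\[
\int_{\gamma_\delta}\zeta\,ds\to\int_\Gamma\zeta\,d\Hh^1,\qquad
\int_{\gamma_\delta}\zeta\,d\psi\to\pm a\int_\Gamma\zeta\,d\Hh^1 .
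\]
Then \eqref{key} gives $(1-a)^2\int_\Gamma\zeta\,d\Hh^1\le\sigma_0(\supp\zeta)$.
Let $\zeta=1$ on a compact set $I\subset\Gamma$, and shrink $\supp\zeta$ to $I$.
We obtain $\sigma_0(I)\ge(1-a)^2\Hh^1(I)$. Hence
\[
\mu\ge\sigma\ge(1-a)^2\,\Hh^1\llcorner(\Gamma\times\{0\}),
\]
and \eqref{mass} forces equality.
\end{proof}

\section{The limit of the Landau-Lifshitz-Gilbert flow}\label{s:dyn}

The solutions hardly move in $H^{-1}$. Because the limit of the initial data has
unit length, this is enough for strong convergence at all times.

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
All norms in $x$ are now taken on $\omega$. By (A1) and Theorem~\ref{thm:comp},
$m^0_\delta\to m$ in $L^2$ along some sequence $\delta\to0$. For any such
sequence, $m$ satisfies \eqref{limit}. Fix $T>0$, and let $C$ depend on $T$.

\medskip
\emph{Step 1. Convergence in $H^{-1}$.}
By \eqref{energy}, (A1) and (A3),
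\[
\sup_{0\le t\le T}E^\omega_\delta(m_\delta(t))
+\frac\alpha{2\beta}\int_0^T\|\partial_tm_\delta\|^2_{L^2}\,dt\le C\kappa.
\]
So $\alpha\,m_\delta\times\partial_tm_\delta$ and the two terms of \eqref{LLG}
containing $v_\delta$ are bounded by $C\sqrt{\alpha\beta\kappa}$ in
$L^2((0,T)\times\omega)$. For the remaining term, we have
$\|m_\delta\times\Delta m_\delta\|_{H^{-1}}\le\|\nabla m_\delta\|_{L^2}$ and
$\|\mathcal Pm_\delta'\|_{L^2}=\|\nabla\cdot m_\delta'\|_{L^2}$. Hence, for
$t\le T$,
\[
\beta\,\|m_\delta\times\nabla E_\delta^\omega(m_\delta)\|_{H^{-1}}
\le C\beta\sqrt\kappa\Big(1+\frac1\delta+\frac1\eps\Big)\le C\lambda\sqrt\kappa,
\]
where we used $\eps\le\delta$. By (A2), both $\lambda\sqrt\kappa$ and
$\alpha\beta\kappa=\nu\lambda\eps^2\kappa$ tend to $0$. Thus
$\partial_tm_\delta\to0$ in $L^2((0,T),H^{-1})$. Integrating in time, we find
\[
\sup_{0\le t\le T}\|m_\delta(t)-m\|_{H^{-1}}\to0.
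\]

\emph{Step 2. Convergence in $L^2$.}
Since $|m_\delta(t)|=|m|=1$, for every $\phi\in C_c^\infty(\omega,\R^3)$ we have
\begin{align*}
\|m_\delta(t)-m\|_{L^2}^2&=2\int_\omega(m-m_\delta(t))\cdot m\,dx\\
&\le2\|m_\delta(t)-m\|_{H^{-1}}\|\phi\|_{H^1}+4|\omega|^{1/2}\|m-\phi\|_{L^2}.
\end{align*}
Take the supremum over $t\le T$, let $\delta\to0$, and then let $\phi\to m$ in
$L^2$. This proves the theorem.
\end{proof}

\end{document}
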